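\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\Rul}{\mathsf{Rul}}

\title{On existential B\"uchi arithmetic in arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nieuwveld recently proved that the existential fragment of $\FO(\intg;<,+,V_\alpha,V_\beta)$ is decidable for coprime $\alpha$ and $\beta$, and left the other multiplicatively independent bases open.
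We show that the fragment is undecidable in every one of these cases, even when $V_\beta$ is weakened to the power predicate $\beta^\nat$.
It is therefore decidable if and only if $\alpha$ and $\beta$ are coprime or multiplicatively dependent.
We also give a new proof of the coprime case.
Under two number-theoretic hypotheses, which are theorems for two bases, that proof covers any number of pairwise coprime bases and extends the classification to all finite sets of bases.
\end{abstract}

\section{Introduction}

Presburger arithmetic $\FO(\intg;<,+)$ is decidable, and it stays decidable after adding the \emph{B\"uchi predicate} $V_b(x,y)$, which says that $y$ is the largest power of $b$ dividing $x$.
The reason is that the relations definable in this expansion are those that finite automata recognise in base $b$~\cite{Buchi,BHMV}.
The same argument handles two predicates $V_\alpha$ and $V_\beta$ when the bases are \emph{multiplicatively dependent}, that is, when $\alpha^m=\beta^n$ for some $m,n\ge1$.

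Independent bases behave differently.
Villemaire~\cite{Villemaire} proved that $\FO(\intg;<,+,V_\alpha,V_\beta)$ is then undecidable.
B\`es~\cite{Bes} showed that $V_\beta$ may be replaced by the set of powers $\beta^\nat$, and Hieronymi and Schulz~\cite{HS} showed that even $\FO(\intg;<,+,\alpha^\nat,\beta^\nat)$ is undecidable.
All three proofs use universal quantifiers.
For the last theory this is unavoidable, since Karimov et al.~\cite{KLNOW} proved that its existential fragment is decidable for all $\alpha$ and $\beta$.
For B\"uchi predicates, the strongest result so far is the following.

\begin{theorem}[Nieuwveld~\cite{N}]\label{thm:N}
If $\alpha,\beta\ge2$ are coprime, then $\exists\FO(\intg;<,+,V_\alpha,V_\beta)$ is decidable.
\end{theorem}

Nieuwveld leaves open whether coprimality can be relaxed to multiplicative independence.
He suggests that the fragment with $V_\alpha$ and $\beta^\nat$ should be decidable for at least some independent bases with a common factor.
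We show that this never happens, and so determine all decidable pairs.

\begin{theorem}\label{thm:main}
For integers $\alpha,\beta\ge2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\exists\FO(\intg;<,+,V_\alpha,V_\beta)$ is decidable.
\item[(ii)] $\exists\FO(\intg;<,+,V_\alpha,\beta^\nat)$ is decidable.
\item[(iii)] $\alpha$ and $\beta$ are coprime or multiplicatively dependent.
\end{enumerate}
\end{theorem}

For instance, the fragments for the pairs $(2,6)$, $(6,10)$ and $(12,18)$ are undecidable.
For such bases, the theorems of Villemaire and B\`es hold without any universal quantifier.

We next allow more bases $b_1,\dots,b_k$.
As one of two dependent bases can always be dropped, we take them pairwise multiplicatively independent.
For pairwise coprime bases, consider the following hypotheses.
\begin{enumerate}
\item[(H1)] The numbers $1/\log b_1,\dots,1/\log b_k$ are linearly independent over $\rat$.
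\item[(H2)] Given $t\ge1$, one can compute integers $s,N\ge1$ with this property. If $a_j\in b_j^\nat$ and $x_j\in\intg$ are such that $X=\max_j|x_ja_j|$ satisfies $X\ge N$ and $|x_j|^s\le X$ for all $j$, then
\[ |x_1a_1+\dots+x_ka_k|^t\ge X^{t-1}. \]
\end{enumerate}
Schanuel's conjecture implies (H1).
Hypothesis (H2) is an effective form of an inequality that follows, with ineffective $N$, from Evertse's work on sums of $S$-units~\cite{Evertse}.
We use neither of these facts.

\begin{theorem}\label{thm:many}
Let $b_1,\dots,b_k\ge2$ be pairwise multiplicatively independent.
\begin{enumerate}
\item If two of them have a common prime factor, then $\exists\FO(\intg;<,+,V_{b_1},\dots,V_{b_k})$ is undecidable.
\item If they are pairwise coprime and satisfy (H1) and (H2), then it is decidable. Both hypotheses hold when $k\le2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and the first part of Theorem~\ref{thm:many} are unconditional.
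For $k\ge3$, the second part is conditional.
For $k=2$, it gives a proof of Theorem~\ref{thm:N} that does not rely on~\cite{N}.

Section~\ref{sec:undec} proves undecidability.
We start from the encoding of Hilbert's tenth problem due to Denef~\cite{Denef} and Pheidas~\cite{Pheidas} and, like Hieronymi and Schulz~\cite{HS}, use Kronecker's theorem to plant data in the base-$\alpha$ digits of powers of $\beta$.
The new ingredient is that a common prime factor lets an existential formula bound the ratio of two large powers by the ratio of two smaller ones.
Section~\ref{sec:dec} proves decidability.
It adapts the levels, the bottom family and the lifting argument of~\cite{N}, but replaces quantifier elimination by an argument about models.
In this respect it is closer to the work of Hieronymi, Reitmeir and Wang~\cite{HRW} on power predicates.
The proofs of four standard lemmas are in Appendix~\ref{app}.

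\section{Preliminaries}\label{sec:prelims}

We write $\nat=\{0,1,\dots\}$, $x\bmod a$ for the least non-negative residue, $\{x\}$ for the fractional part, and $v_p$ for the $p$-adic valuation.

\subsection{Logic and definability}\label{sec:logic}

We take $V_b(0,y)$ to be false.
Let $D_b(a,x)$ mean that $a\in b^\nat$ and $a\mid x$.
Then
\begin{equation}\label{eq:D}
\begin{aligned}
D_b(a,x)&\iff V_b(a,a)\land\big(x=0\lor\exists y\,(V_b(x,y)\land a\le y)\big),\\
V_b(x,y)&\iff D_b(y,x)\land\exists r\,\big(0<r<by\land D_b(by,x-r)\big),\\
\lnot V_b(x,y)&\iff x=0\lor\exists y'\,\big(V_b(x,y')\land y'\ne y\big).
\end{aligned}
\end{equation}
So existential formulas in $V_b$ and positive existential formulas in $D_b$ can be translated into each other.
They define $x\bmod a$ for $a\in b^\nat$.
They also define the constants, as $1$ is the only power of $b$ lying strictly between two consecutive multiples of $b$.

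Let $t\ge1$.
A power $a$ of $b$ is a power of $b^t$ if and only if $b^t-1$ divides $a-1$.
Hence $(b^t)^\nat$ and $D_{b^t}$ are existentially definable from $b^\nat$ and $D_b$, respectively.
Conversely, $D_b(a,x)$ holds if and only if $D_{b^t}(b^ia,b^ix)$ holds for some $0\le i<t$.
This is why one of two dependent bases can be dropped.

\subsection{Kronecker's theorem, lifting, and Baker's theorem}

Two bases satisfy (H1) exactly when they are multiplicatively independent.
We use Kronecker's theorem in the following form.

\begin{lemma}\label{lem:kron}
Let $b_1,\dots,b_k\ge2$ satisfy (H1), let $c_1,\dots,c_k>0$, and prescribe a residue class for each $j$.
There is a sequence of tuples $(T,g_1,\dots,g_k)$, with $T\to\infty$ real and $g_j\in\nat$ in the $j$th class, along which $b_j^{g_j}/T\to c_j$ for all $j$.
\end{lemma}

A version of the next lemma also appears in~\cite{N}.

\begin{lemma}\label{lem:lift}
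Let $b\ge2$ and $m\ge1$ be coprime.
There is a $c\ge1$ such that, for every $e\in\nat$ and every integer $u\equiv1\pmod{m^c}$, the congruence $b^g\equiv u\pmod{m^e}$ holds for all $g\in\nat$ in some residue class.
In particular, the closure of $b^\nat$ in $\prod_{p\mid m}\intg_p$ is an open subgroup of the units.
\end{lemma}

\begin{lemma}\label{lem:weyl}
Let $\Omega\subset\rel^d$ be a closed ball.
For $T$ in a sequence tending to infinity, let $\xi_T\colon\Omega\to\rel^n$ be smooth, and suppose that $\xi_T/T\to f$ in $C^2(\Omega)$, where $f$ is real-analytic and $\mathbf m\cdot f$ is non-constant for all $\mathbf m\in\intg^n\setminus\{\mathbf 0\}$.
Then any non-empty open subset of $(\rel/\intg)^n$ meets the image of $\xi_T$ for all large $T$.
\end{lemma}

The \emph{height} of a fraction $x/y$ in lowest terms is $\log\max(|x|,|y|)$.
We need Baker's theorem with the refined dependence on the exponents that goes back to~\cite{Baker}.
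The following is a special case of~\cite[Corollary~2.3]{Matveev}.

\begin{theorem}\label{thm:baker}
For integers $\alpha,\beta\ge2$ there is a computable $C$ with this property.
If $A\ge1$, $\xi\in\rat_{>0}$ has height at most $A$, and $m,n$ are integers with $|m|,|n|\le B$, then $\Lambda=\xi\alpha^m\beta^n-1$ is zero or satisfies $\log|\Lambda|\ge-CA\log(2+B/A)$.
\end{theorem}

\begin{lemma}\label{lem:H2}
A single base, or a pair of coprime bases, satisfies (H1) and (H2).
\end{lemma}

\section{Bases with a common factor}\label{sec:undec}

In this section, $\alpha$ and $\beta$ are multiplicatively independent and not coprime, and a \emph{formula} is an existential formula of $(\intg;<,+,V_\alpha,\beta^\nat)$.
We show that the truth of such formulas is undecidable.
There are two cases.
\begin{description}
\item[Case I.] Some prime factor of $\alpha$ does not divide $\beta$.
\item[Case II.] Every prime factor of $\alpha$ divides $\beta$.
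\end{description}
In Case II, write $\min_{p\mid\alpha}v_p(\beta)/v_p(\alpha)=r/s$ and replace $\alpha$ by $\alpha^r$ and $\beta$ by $\beta^s$, as Section~\ref{sec:logic} permits.
Then $\beta=\alpha\mu$ for an integer $\mu$, and some prime factor of $\alpha$ does not divide $\mu$.
By independence, $\mu\ge2$.

\subsection{Reduction from Hilbert's tenth problem}

Write $x\mid_\beta y$ if $y=\beta^sx$ for some $s\in\nat$.
A \emph{$\beta$-system} is a finite conjunction of linear equations with integer coefficients and constraints $x\mid_\beta y$, in unknowns that range over the positive integers.
For prime $\beta$, the next lemma is due to Pheidas~\cite{Pheidas}, building on Denef~\cite{Denef}.
We include a proof along their lines because our $\beta$ may be composite.

\begin{lemma}\label{lem:pheidas}
It is undecidable whether a given $\beta$-system has a solution.
\end{lemma}
\begin{proof}
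Inequalities can be expressed with extra unknowns.
For positive $w,x,y$,
\[ w\in\beta^\nat\land y=wx\iff x\mid_\beta y\ \land\ (x+1)\mid_\beta(y+w)\ \land\ w\le y. \]
The forward implication is clear.
Conversely, if $y=\beta^ix$ and $y+w=\beta^j(x+1)$ with $w\le y$, then
\[ \beta^{i-1}(x+1)\le y<y+w\le2y<\beta^{i+1}(x+1), \]
so $j=i$ and $w=\beta^i$.
We can thus multiply by any $w\in\beta^\nat$, and hence express congruences modulo $w-1$.

Now $xy=z$ holds if and only if there are $v,w,W\in\beta^\nat$ and positive $q,t$ such that $x,y,z<v$, $w=v^2$, and
\[ (w-1)q=W-1,\qquad(w-1)t=(W-1)y,\qquad q\equiv x,\quad t\equiv z\pmod{w-1}. \]
Indeed, these conditions give $z\equiv t=qy\equiv xy$, and both $z$ and $xy$ lie strictly between $0$ and $w-1$.
For the converse, take $v$ large and $W=w^x$, so that $q=1+w+\dots+w^{x-1}\equiv x$.
The lemma follows from the unsolvability of Hilbert's tenth problem~\cite{Mat}.
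\end{proof}

\subsection{Comparing gaps}

We will represent an unknown $x$ of a $\beta$-system by $xA$, where $A$ is a large power of $\alpha$.
Suppose that $y$ and $y'=wy$ are powers of $\beta$, and that $y\bmod M$ is close to $xA$ for a larger power $M$ of $\alpha$.
Then $y'\bmod M$ is close to $wxA$, provided that $w$ is too small to magnify the error or to cause a wrap-around modulo $M$.
So we need a formula that forces $w$ to be small.

In the formulas below, a variable written as an exponent $i$ stands for the power $\alpha^i$.
We may compare exponents with each other and with constants, but we may not add them.

\begin{proposition}\label{prop:cmp}
For every integer $R\ge1$, one can compute a formula $\Cmp_R(i,i',j,j')$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Cmp_R(i,i',j,j')$ holds, then $j'-j\le i'-i$.
\item[(b)] Let $h,K\ge1$ be integers, and let the integer $L$ be large enough in terms of $R,h,K$.
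Let $s_\nu,t_\nu\in\nat$ satisfy $s_\nu+L\le t_\nu\le RL$ for $1\le\nu\le K$.
Then, for all large $n$ in some residue class,
\[ \Cmp_R(n+s_\nu,\ n+s_\nu+L,\ n+t_\nu,\ n+t_\nu+h)\quad\text{holds for all }1\le\nu\le K. \]
\end{enumerate}
\end{proposition}

\begin{example}
Take $\alpha=6$ and $\beta=10$, and let $i\le k$.
A positive multiple of $6^i$ that is congruent modulo $6^k$ to a difference of two huge powers of $10$ is divisible by $3^i2^k$.
If it is at most $6^j$, then $j$ is at least a fixed convex combination of $i$ and $k$.
In other words, the upper gap $k-j$ is at most a constant times the lower gap $j-i$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:cmp} in Case I]
Write $\alpha=\alpha_1\alpha_2$, where every prime factor of $\alpha_1$ divides $\beta$ and $\alpha_2$ is coprime to $\beta$.
Both factors exceed $1$, so $\kappa=\log\alpha_1/\log\alpha$ lies in $(0,1)$.
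Let $c$ be given by Lemma~\ref{lem:lift} for $\beta$ and $\alpha_2$.
The formula $\Conv(i,j,k)$ says that $c\le i\le k$ and that there are an integer $X$ and $y,y',y''\in\beta^\nat$ with $y<y'$, $y<y''$ and
\[ 0<X\le\alpha^j,\qquad\alpha^i\mid X,\qquad\alpha^k\mid y''-y,\qquad\alpha^k\mid X-(y'-y). \]
We claim that
\begin{equation}\label{eq:conv}
\Conv(i,j,k)\iff c\le i\le k\ \land\ j\ge(1-\kappa)i+\kappa k.
\end{equation}
Suppose that the formula holds.
As $y''/y-1$ is coprime to $\alpha_1$, the number $\alpha_1^k$ divides $y$, hence $y'$, and hence $X$.
Also $\alpha_2^i\mid X$.
Thus $\alpha^j\ge\alpha_2^i\alpha_1^k$, which is the required inequality.
Conversely, take $X=\alpha_2^i\alpha_1^k$ and a power $y$ of $\beta$ divisible by $\alpha_1^k$.
As $i\ge c$, Lemma~\ref{lem:lift} gives $g,g'\ge1$ with $\beta^g\equiv1+Xy^{-1}$ and $\beta^{g'}\equiv1$ modulo $\alpha_2^k$.
Then $y'=y\beta^g$ and $y''=y\beta^{g'}$ are witnesses.
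This proves~\eqref{eq:conv}.

Choose $l,m\ge1$ with $(1-\kappa)^m\le\kappa^l\le1/(2R)$.
Let $\Cmp_R(i,i',j,j')$ say that there are $k_0,\dots,k_l$ and $i_0,\dots,i_m$ such that
\begin{align*}
&k_0=j',&&\Conv(i,k_{r+1},k_r)\ \text{ for }0\le r<l,&&k_l\le i',\\
&i_0=i,&&\Conv(i_r,i_{r+1},j')\ \text{ for }0\le r<m,&&i_m\le j.
\end{align*}
By~\eqref{eq:conv}, these conditions give $j'\ge i$, $k_{r+1}-i\ge\kappa(k_r-i)$ and $j'-i_{r+1}\le(1-\kappa)(j'-i_r)$.
Therefore
\[ j'-j\le(1-\kappa)^m(j'-i)\le\kappa^l(j'-i)\le i'-i, \]
which is (a).

In (b) we have $i'-i=L$, $j'-j=h$ and $L\le j'-i\le RL+h$.
Let $n\ge c$, and choose each $k_{r+1}$ and $i_{r+1}$ as small as~\eqref{eq:conv} allows.
Then $k_r\ge i$ and $i\le i_r\le j'$ throughout.
Each rounding loses less than $1$, so
\[ k_l-i\le\kappa^l(RL+h)+l\qquad\text{and}\qquad j'-i_m\ge(1-\kappa)^mL-m. \]
For large $L$, the first bound is at most $L$ and the second is at least $h$.
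Hence $k_l\le i'$ and $i_m\le j$.
\end{proof}

In Case II we would have $\kappa=1$, and~\eqref{eq:conv} would say nothing.
Instead, we use that the base-$\alpha$ expansion of $\beta^i$ ends in exactly $i$ zeros, and that the digits just above them can be controlled.

\begin{proof}[Proof of Proposition~\ref{prop:cmp} in Case II]
Recall that $\beta=\alpha\mu$.
Write $\alpha=\delta\eta$, where $\delta$ is the largest divisor of $\alpha$ coprime to $\mu$.
Then $\delta>1$, and every prime factor of $\eta$ divides $\mu$.
The number $\beta^i$ is the unique $y\in\beta^\nat$ with $V_\alpha(y,\alpha^i)$, so formulas may refer to it.
Define $\Rul(i,i',j,j')$ as
\[ i\le i'\ \land\ \exists k\,\big(\,(\beta^i\bmod\alpha^k)\le\alpha^j\ \land\ (\beta^{i'}\bmod\alpha^k)\ge\alpha^{j'}\,\big). \]
Since $(\beta^{i'}\bmod\alpha^k)\le\beta^{i'-i}(\beta^i\bmod\alpha^k)$, this formula implies $\alpha^{j'-j}\le\beta^{i'-i}$.

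Fix $l$ with $\alpha^l\ge\beta$.
Let $\Cmp_R(i,i',j,j')$ say that there are $i\le i_1\le i_1'\le\dots\le i_l\le i_l'\le i'$ such that $\Rul(i_r,i_r',j,j')$ holds for all $r$.
Multiplying the $l$ resulting inequalities gives $\alpha^{l(j'-j)}\le\beta^{i'-i}\le\alpha^{l(i'-i)}$, which is (a).

For (b), put $g=h+1$ and let $I$ be the open interval $(\alpha^{-1}\beta^{-g},\beta^{-g})$.
Then
\begin{equation}\label{eq:rul}
\{\beta^i/\alpha^{j+g}\}\in I\quad\Longrightarrow\quad\Rul(i,i+g,j,j+h).
\end{equation}
Indeed, for $k=j+g$, the residue of $\beta^i$ modulo $\alpha^k$ is below $\alpha^k\beta^{-g}\le\alpha^j$, and $\beta^g$ times this residue lies between $\alpha^{k-1}$ and $\alpha^k$.

Let $c$ be given by Lemma~\ref{lem:lift} for $\mu$ and $\delta$, and choose $\Delta\in\nat$ such that $\delta^{-\Delta}$ is less than the length of $I$.
Cut each interval $[s_\nu,s_\nu+L]$ into $l$ consecutive blocks of length at least $\lfloor L/l\rfloor$.
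In each of the $Kl$ blocks we pick a subinterval $[\sigma,\sigma+g]$, with $\sigma$ an integer, and attach to it the positive integer $e=t_\nu+g-\sigma$.
We require these numbers $e$ to be at least $c+\Delta$ and to differ pairwise by at least $\Delta$.
At most $c+\Delta+2\Delta Kl$ values of $\sigma$ are excluded at each choice, so this is possible for large $L$.
List the resulting pairs as $(\sigma_q,e_q)$ with $e_1<\dots<e_{Kl}$, and set $e_0=c$.

For $i=n+\sigma$ and $j=n+t_\nu$ we have $\beta^i/\alpha^{j+g}=\mu^{n+\sigma}/\alpha^e$.
By~\eqref{eq:rul}, it remains to arrange that $\{\mu^{n+\sigma_q}/\alpha^{e_q}\}\in I$ for all $q$.
For large $n$, the number $\mu^{n+\sigma_q}/\eta^{e_q}$ is an integer, and so
\[ \{\mu^{n+\sigma_q}/\alpha^{e_q}\}=\{\mu^n\theta_q/\delta^{e_q}\}, \]
where $\theta_q$ is an integer representing the unit $\mu^{\sigma_q}\eta^{-e_q}$ modulo $\delta^{e_q}$.
When $\omega$ runs through a residue class modulo $\delta^{e_{q-1}}$, the point $\omega\theta_q/\delta^{e_q}$ runs through a full coset of $\delta^{-(e_q-e_{q-1})}\intg$ modulo $1$.
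This coset meets $I$.
Starting from $\omega\equiv1\pmod{\delta^c}$, we can therefore choose $\omega$ modulo $\delta^{e_1},\delta^{e_2},\dots$ in turn, so that $\{\omega\theta_q/\delta^{e_q}\}\in I$ for all $q$.
By Lemma~\ref{lem:lift}, $\mu^n\equiv\omega\pmod{\delta^{e_{Kl}}}$ for all $n$ in some residue class.
\end{proof}

\subsection{The encoding}

\begin{proposition}\label{prop:undec}
From a $\beta$-system one can compute a formula without free variables that is true if and only if the system has a solution.
Hence $\exists\FO(\intg;<,+,V_\alpha,\beta^\nat)$ is undecidable.
\end{proposition}
\begin{proof}
Let the system have unknowns $x_1,\dots,x_d$ and constraints $x_{p(r)}\mid_\beta x_{q(r)}$ for $1\le r\le N$, where we may assume $N\ge1$.
Put $R=4N$.
The sentence asserts that there are
\begin{itemize}
\item powers $E=\alpha^{n_0}\le A=\alpha^{n_1}\le Z=\alpha^{n_2}\le M=\alpha^{n_3}$,
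\item multiples $X_1,\dots,X_d$ of $A$, strictly between $0$ and $Z$, and
\item for each $r$, powers $y_r\le y_r'$ of $\beta$ and exponents $j_r,j_r'$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item $\sum_ic_iX_i=c_0A$ for each equation $\sum_ic_ix_i=c_0$ of the system.
\item For each $r$, we have $\alpha^{j_r}\le y_r$, $y_r'\le\alpha^{j_r'}$, $\Cmp_R(n_0,n_1,j_r,j_r')$ and $\Cmp_R(n_2,n_3,j_r,j_r')$.
\item For each $r$, we have $0\le(y_r\bmod M)-X_{p(r)}<E$ and $0\le(y_r'\bmod M)-X_{q(r)}<A$.
\end{enumerate}

\emph{A true sentence gives a solution.}
The positive integers $x_i=X_i/A$ satisfy the equations by item~1.
Fix $r$ and put $w=y_r'/y_r\in\beta^\nat$ and $\rho=y_r\bmod M$.
By item~2 and Proposition~\ref{prop:cmp}(a), we have $wE\le A$ and $wZ\le M$.
As $\rho<X_{p(r)}+A\le Z$, it follows that $w\rho<M$, and so $y_r'\bmod M=w\rho$.
By item~3, this number lies both in $[wX_{p(r)},wX_{p(r)}+A)$ and in $[X_{q(r)},X_{q(r)}+A)$.
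The left endpoints are multiples of $A$, so they are equal.
Thus $x_{q(r)}=wx_{p(r)}$.

\emph{A solution makes the sentence true.}
Let $x_1,\dots,x_d$ be a solution and put $w_r=x_{q(r)}/x_{p(r)}$.
Choose $h$ with $\alpha^h\ge\beta^2\max_rw_r$.
Then choose $L$ large enough for Proposition~\ref{prop:cmp}(b) with $K=2N$, and such that $\alpha^L>\max(2\beta,x_1,\dots,x_d)$.
For an $n$ still to be chosen, set
\[ n_i=n+iL\quad(0\le i\le3),\qquad X_i=x_iA,\qquad j_r=n+4rL,\qquad j_r'=j_r+h. \]
Then $0<X_i<Z$ and item~1 holds.
All $2N$ instances of $\Cmp_R$ hold for large $n$ in a suitable residue class.

Choose $g_r$ with $\alpha^{4rL}\le\beta^{g_r}<\beta\alpha^{4rL}$, and put $\lambda_r=\beta^{g_r}/\alpha^{3L}$.
Then $\lambda_1\ge2$ and $\lambda_{r+1}\ge2\alpha^{3L}\lambda_r$.
Let
\[ I_r=\big(x_{p(r)}\alpha^{-2L},\ x_{p(r)}\alpha^{-2L}+\alpha^{-3L}\big)\subset(0,1). \]
We construct open intervals $(1,2)=\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_N$, with $\Gamma_r$ of length $\alpha^{-3L}/\lambda_r$, such that $\{\lambda_r\gamma\}\in I_r$ for $\gamma\in\Gamma_r$.
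Each step is possible because $\lambda_r\Gamma_{r-1}$ has length at least $2$ and so contains an integer translate of $I_r$.
By Lemma~\ref{lem:kron}, there are a large $n$ in our residue class and an $m\in\nat$ with $\gamma=\beta^m/\alpha^n\in\Gamma_N$.

Set $y_r=\beta^{m+g_r}$ and $y_r'=w_ry_r$.
Then $\alpha^{j_r}\le y_r\le y_r'\le2\beta w_r\alpha^{j_r}\le\alpha^{j_r'}$, which completes item~2.
Since $y_r/M=\lambda_r\gamma$, the residue $y_r\bmod M$ lies in $(X_{p(r)},X_{p(r)}+E)$.
As $w_r<\alpha^L=A/E$, multiplying it by $w_r$ gives a number in $(X_{q(r)},X_{q(r)}+A)$.
That number is below $M$, so it equals $y_r'\bmod M$.
This is item~3.

The last assertion now follows from Lemma~\ref{lem:pheidas}.
\end{proof}

\begin{corollary}\label{cor:automata}
Let $\alpha,\beta\ge2$ be multiplicatively independent and not coprime.
For some $d$, it is undecidable whether a given $\alpha$-recognisable subset of $\nat^d$ contains a tuple of powers of $\beta$.
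\end{corollary}
\begin{proof}
There is a single polynomial with one parameter whose solvability is undecidable~\cite{Mat}.
The corresponding sentences differ only in one coefficient, and they use $\beta^\nat$ only as the range of a fixed number $d$ of existential quantifiers.
Move these quantifiers to the front.
What remains is a formula of base-$\alpha$ B\"uchi arithmetic, which can be turned into an automaton~\cite{BHMV}.
\end{proof}

\section{Coprime bases}\label{sec:dec}

In this section, $b_1,\dots,b_k$ are pairwise coprime and satisfy (H1) and (H2).

\subsection{Reduction to a statement about models}

Let $\mathsf T$ be the theory of ordered rings whose non-negative part satisfies Peano arithmetic, together with the sentence that (H2) provides for each $t$.
This theory is recursively enumerable and true in $\intg$.
We show that an existential sentence that holds in some model of $\mathsf T$ also holds in $\intg$.
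By the completeness theorem, every false existential sentence is then refutable in $\mathsf T$.
The true ones can be enumerated by searching for witnesses, so decidability follows.

Fix a model $M$ of $\mathsf T$, and put $M_\rat=\{x/m:x\in M,\ m\in\intg_{\ge1}\}$.
Powers, $V_b$ and $D_b$ have their usual arithmetical definitions in $M$.
The equivalences~\eqref{eq:D} hold in $M$, so we need only consider conjunctions of linear equations, strict linear inequalities and atoms $D_{b_j}$.
Collecting $1$, the witnesses and the values of all terms in a set $F$, we are left with the following statement.

\begin{proposition}\label{prop:transfer}
Let $F\subset M$ be finite with $1\in F$, and let $V\subseteq M_\rat$ be its $\rat$-span.
There is a linear map $\varphi\colon V\to\rat$ with $\varphi(1)=1$ and $\varphi(F)\subset\intg$ that preserves the signs of the elements of $F$ and all relations $D_{b_j}(a,x)$ with $a,x\in F$.
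\end{proposition}

Call an element of $M_\rat$ \emph{finite} if its absolute value is bounded by an ordinary integer.
The finite elements form $\rat$, and the finite powers of $b_j$ are the ordinary ones.
Of two powers of $b_j$, the larger is the smaller times a power of $b_j$.
For a prime $p$, the residues modulo $p,p^2,\dots$ define a ring homomorphism $\rho_p\colon M_\rat\to\rat_p$ that maps $M$ into $\intg_p$.
If $a$ is an infinite power of $b_j$, then $\rho_p(a)=0$ for $p\mid b_j$.
For $m$ coprime to $b_j$, the tuple $(\rho_p(a))_{p\mid m}$ lies in the closure of $b_j^\nat$, because Peano arithmetic proves that the powers of $b_j$ are periodic modulo each $m^e$.

\subsection{Levels and families}\label{sec:levels}

Non-zero $v,w\in V$ are on the same \emph{level} if $v/w$ and $w/v$ are bounded by ordinary integers in absolute value.
Larger elements are on higher levels.
The convex subspaces of $V$ form a finite chain, and the levels are the sets $W'\setminus W$ for consecutive members $W\subset W'$ of this chain.
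Each such quotient $W'/W$ is Archimedean, and so embeds in $\rel$ as an ordered group.
If $a\in V$ is a power, then
\begin{equation}\label{eq:level}
\text{every element of }(V\cap aM_\rat)\setminus\rat a\text{ is on a higher level than }a.
\end{equation}

Infinite elements $v,w$ are in the same \emph{family} if $|v|^t\le|w|^{t+1}$ and $|w|^t\le|v|^{t+1}$ for all $t\in\nat$.
We obtain convex subspaces $\rat=V_0\subset V_1\subset\dots\subset V_\ell=V$ such that each $V_i\setminus V_{i-1}$ consists of the elements of $V$ in one family.
We will construct $\varphi$ one family at a time.

Fix $i\ge1$ and write $V^-=V_{i-1}$ and $V^+=V_i$.
For each $j$, pick one power of $b_j$ from each level in $V^+\setminus V^-$ that contains one, and call the chosen powers \emph{pure}.
Let $a_j$ be the least pure power of $b_j$ and put $A_j=V^+\cap a_jM_\rat$.
If there is no such power, put $a_j=1$ and $A_j=0$.
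The next lemma is the only place where (H2) is used.

\begin{lemma}\label{lem:direct}
The sum $V^-+A_1+\dots+A_k$ is direct.
\end{lemma}
\begin{proof}
Let $v_j\in A_j$ be not all zero.
After scaling, $v_j=x_ja_j$ with $x_j\in M$.
Put $X=\max_j|v_j|$.
If $x_j\ne0$, then $a_j$, $v_j$ and $X$ all belong to the family of $V^+\setminus V^-$.
So, for every $s\ge1$, we have $X^{s-1}\le a_j^s$ and hence $|x_j|^s\le X$.
As $X$ is infinite, the axioms from (H2) give $|\sum_jv_j|^t\ge X^{t-1}$ for all $t$.
Therefore $\sum_jv_j$ is in the family of $X$, and not in $V^-$.
\end{proof}

Any two chains of subspaces of a finite-dimensional space have a common adapted basis, that is, a basis containing a basis of each of their members.
Choose a basis $E_j$ of $A_j$ adapted to the subspaces $A_j\cap W$ with $W$ convex, and to the subspaces $A_j\cap aM_\rat$ with $a$ a pure power of $b_j$.
By~\eqref{eq:level}, each line $\rat a$ is the intersection of two of these subspaces.
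So we may assume that $E_j$ contains all pure powers of $b_j$.

For $e\in E_j$, let $\bar e$ be the largest pure power of $b_j$ with $e\in\bar eM_\rat$.
We rescale the non-pure $e$ so that $e/\bar e\in M$.
We record two consequences of the construction.
\begin{enumerate}
\item[(B1)] If $e\in E_j$ is not pure, then $\bar e$ is on a lower level than $e$.
\item[(B2)] The elements of $E_j$ on a level $W'\setminus W$ are linearly independent modulo $W$.
\end{enumerate}
Finally, let $E_0\subset M$ be a basis of a complement of $V^-\oplus A_1\oplus\dots\oplus A_k$ in $V^+$.
Put $E=E_0\cup\dots\cup E_k$.
We call the elements of $E_1\cup\dots\cup E_k$ \emph{coloured}.

\subsection{Satisfying the inequalities}

\begin{definition}
Fix a linear map $\varphi^-\colon V^-\to\rat$, a modulus $Q\ge1$, and integers $r_e$ for $e\in E$.
A linear extension $\varphi\colon V^+\to\rat$ of $\varphi^-$ is \emph{admissible} if
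\[
\varphi(e)=\begin{cases}
b_j^{g_e}&\text{for pure }e\in E_j,\\
z_e\,\varphi(\bar e)&\text{for non-pure coloured }e,\\
z_e&\text{for }e\in E_0,
\end{cases}
\]
where $g_e\in\nat$ and $z_e\in\intg$ are congruent to $r_e$ modulo $Q$.
\end{definition}

\begin{lemma}\label{lem:signs}
For every finite $\Sigma\subset V^+\setminus V^-$, some admissible map preserves the signs of all elements of $\Sigma$.
\end{lemma}
\begin{proof}
We first solve a real version of the problem.
We claim that for each convex $W$ with $V^-\subseteq W\subseteq V^+$ there are reals $\gamma_1,\dots,\gamma_k>0$, integers $\psi(e)$ for the coloured $e\in W$, and a $\rat$-linear map $\chi\colon W\to\rel$, such that
\begin{itemize}
\item $\psi(e)$ has the form required of $\varphi(e)$ in the definition, with $\psi(\bar e)$ in place of $\varphi(\bar e)$;
\item $\chi(e)=\gamma_j\psi(e)$ for $e\in E_j\cap W$ and $j\ge1$; and
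\item $\chi$ vanishes on $V^-$ and preserves the signs on $\Sigma\cap W$.
\end{itemize}
This is trivial for $W=V^-$.
Suppose that it holds for $W$, and let $W'$ be the next convex subspace.
Fix a basis of $W'$ that contains bases of $V^-$ and $W$ and all coloured vectors in $W'$.
To \emph{correct} a linear map means to reset its values on the coloured vectors to $\gamma_j\psi(e)$, keeping its values on the other vectors of this basis.
A small change of the $\gamma_j$, followed by a correction, does not affect the signs of $\chi$ on $\Sigma\cap W$.

Let $Y$ be the real vector space of $\rat$-linear maps $W'\to\rel$ that vanish on $W$, and let $\sigma\in Y$ induce an order embedding of $W'/W$.
Let $P$ be the set of $j$ for which $W'\setminus W$ contains a pure power of $b_j$, and call that power $a^{(j)}$.
Put
\[ c_j=\sigma(a^{(j)})/\gamma_j\quad(j\in P),\qquad c_j=1/\gamma_j\quad(j\notin P). \]
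After a small change of the $\gamma_j$, we may assume that $c_1,\dots,c_k$ are linearly independent over $\rat$.

Let $\varepsilon>0$ be small.
Choose a closed ball $\Omega\subset Y$ around $\sigma$ on which $|u(a^{(j)})/\sigma(a^{(j)})-1|<\varepsilon$ for $j\in P$, and on which $u$ has the signs of $\sigma$ on $\Sigma\cap(W'\setminus W)$.
By Lemma~\ref{lem:kron}, there is a sequence $T\to\infty$ with powers $N_j$ of $b_j$, for $j\in P$, whose exponents are congruent to $r_{a^{(j)}}$ modulo $Q$ and which satisfy $N_j/T\to c_j$.
Extend $\chi$ linearly to $W'$ in any way.
For $u\in\Omega$, put
\[ \chi_u=\chi+Tu,\qquad\gamma_j(u)=\begin{cases}\chi_u(a^{(j)})/N_j&\text{if }j\in P,\\\gamma_j&\text{if }j\notin P.\end{cases} \]
For large $T$, uniformly in $u$, we have $\gamma_j(u)=\gamma_j+O(\varepsilon)$.
Here and below, implied constants are independent of $\varepsilon$ and $T$.

Let $e\in E_j$ be a non-pure coloured vector in $W'\setminus W$.
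By (B1), the positive integer $\psi(\bar e)$ is already defined.
Put $e^*=e/(Q\psi(\bar e))$ and $\xi_e(u)=\chi_u(e^*)/\gamma_j(u)$.
Then $\xi_e/T$ converges in $C^2(\Omega)$ to
\[ c_j\,\frac{u(e^*)}{u(a^{(j)})}\quad(j\in P),\qquad c_j\,u(e^*)\quad(j\notin P). \]
A non-trivial integer combination of these limits has the form $\sum_jc_jf_j(u)$, where $f_j(u)$ is $u(v_j)/u(a^{(j)})$ or $u(v_j)$, and $v_j$ is the corresponding combination of the $e^*$ with $e\in E_j$.
By (B2), some $f_j$ is non-constant on $\Omega$.
The rational-valued maps $u$ are dense in $Y$, and every $f_j$ is rational at such maps.
As the $c_j$ are linearly independent over $\rat$, the sum $\sum_jc_jf_j$ is non-constant as well.

By Lemma~\ref{lem:weyl}, for large $T$ there is a $u\in\Omega$ such that every $\xi_e(u)$ is within $\varepsilon$ of $r_e/Q$ modulo $1$.
That is,
\[ \chi_u(e)=\gamma_j(u)\,z_e\,\psi(\bar e)+O(\varepsilon)\quad\text{for some integer }z_e\equiv r_e\pmod Q. \]
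Set $\psi(e)=z_e\psi(\bar e)$ and $\psi(a^{(j)})=N_j$, replace $\gamma_j$ by $\gamma_j(u)$, and correct $\chi_u$.
The correction changes each value on the basis by $O(\varepsilon)$.
The signs on $\Sigma\cap W$ survive because $\chi_u=\chi$ on $W$ and $\varepsilon$ is small.
Those on $\Sigma\cap(W'\setminus W)$ are right because $T$ is large.
This proves the claim.

Now take $W=V^+$.
By Lemma~\ref{lem:kron}, choose $T\to\infty$ and exponents $h_j\equiv0\pmod Q$ with $b_j^{h_j}/T\to\gamma_j$.
Extend $\varphi^-$ by $\varphi(e)=b_j^{h_j}\psi(e)$ for coloured $e\in E_j$.
For $e\in E_0$, let $\varphi(e)$ be an integer congruent to $r_e$ modulo $Q$ and within $Q$ of $T\chi(e)$.
These maps are admissible, and $\varphi/T\to\chi$ on $V^+$.
So, for large $T$, they preserve the signs on $\Sigma$.
\end{proof}

\subsection{Satisfying the modular constraints}

The sets $E$ for all families, together with $1$, form a basis $\mathcal B$ of $V$.
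Let $S$ be a finite set of primes that contains the prime factors of $b_1\cdots b_k$ and of the denominators of the $\mathcal B$-coordinates of the elements of $F$.
Call $a$ \emph{relevant at $p$} if $a=1$ or $a$ is a power of a base divisible by $p$.
By coprimality, the elements relevant at $p$ form a chain under divisibility.

\begin{definition}
An \emph{approximation} of $V_i$ is a sequence of linear maps $\varphi_n\colon V_i\to\rat$, integer-valued on $\mathcal B\cap V_i$ and with $\varphi_n(1)=1$, that has the following properties.
\begin{enumerate}
\item[(A1)] For each $v\in V_i$, the sign of $\varphi_n(v)$ is eventually that of $v$.
\item[(A2)] For each power $a\in V_i$ of $b_j$, eventually $\varphi_n(a)\in b_j^\nat$.
\item[(A3)] If $p\in S$, $a\in V_i$ is relevant at $p$, and $v\in V_i\cap aM_\rat$, then $\varphi_n(v)/\varphi_n(a)\to\rho_p(v/a)$ in $\rat_p$.
\end{enumerate}
\end{definition}

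\begin{lemma}\label{lem:extend}
If $V^-$ has an approximation $(\varphi_n)$, then so does $V^+$.
\end{lemma}
\begin{proof}
\emph{Local extensions.}
Let $p\in S$.
Choose a basis of $V^+$ adapted to $V^-$ and to the chain of subspaces $V^+\cap aM_\rat$, where $a\in V^+$ is relevant at $p$.
For each basis vector $f\notin V^-$, choose such an $a=a_f$ with $f\in a_fM_\rat$ on the highest possible level.
Extend $\varphi_n$ to a $\rat$-linear map $\varphi_{n,p}\colon V^+\to\rat_p$ by
\[ \varphi_{n,p}(f)=\begin{cases}\varphi_n(a_f)\,\rho_p(f/a_f)&\text{if }a_f\in V^-,\\0&\text{otherwise.}\end{cases} \]
Then $\varphi_{n,p}$ vanishes on $A_j$ when $p\mid b_j$.
Moreover,
\begin{equation}\label{eq:local}
\varphi_{n,p}(v)/\varphi_n(a)\to\rho_p(v/a)\qquad\text{for }a\in V^-\text{ relevant at }p\text{ and }v\in V^+\cap aM_\rat.
\end{equation}
It suffices to check this when $v=f$ is a basis vector.
If $f\in V^-$, it is (A3).
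If $f\notin V^-$ and $a_f\in V^-$, it follows from (A3) applied to $a_f\in aM_\rat$.
If $a_f\notin V^-$, then $a_f/a$ is an infinite power, and both sides are zero.
Taking $a=1$ shows that $\varphi_{n,p}\to\rho_p$ on $V^+$.

\emph{Choice of residues.}
Fix a large $n$, and let $m_j$ be the product of the primes in $S$ that do not divide $b_j$.
Each of the following approximations can be enforced, to any desired precision, by restricting $g_e$ or $z_e$ to a residue class.
\begin{itemize}
\item For pure $e\in E_j$, we make $b_j^{g_e}$ close to $\varphi_{n,p}(e)$ for all $p\mid m_j$.
This is possible because the tuple $(\varphi_{n,p}(e))_{p\mid m_j}$ tends to a point in the closure of $b_j^\nat$, and this closure is open by Lemma~\ref{lem:lift}.
\item For non-pure coloured $e\in E_j$, we make $z_e$ close to $\rho_p(e/\bar e)$ for $p\mid b_j$, and close to $\varphi_{n,p}(e)/\varphi_{n,p}(\bar e)$ for $p\mid m_j$.
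The latter quotient tends to $\rho_p(e/\bar e)\in\intg_p$, so it lies in $\intg_p$ for large $n$, and the Chinese remainder theorem applies.
\item For $e\in E_0$, we make $z_e$ close to $\varphi_{n,p}(e)\in\intg_p$ for all $p\in S$.
\end{itemize}
Apply Lemma~\ref{lem:signs} to $\varphi^-=\varphi_n$ and these residue classes.
Let $\Sigma$ contain the first $n$ elements in a fixed enumeration of $V^+\setminus V^-$, as well as $a-K$ for every pure $a$, where $K$ is a large integer.
The resulting admissible map $\varphi_n^+$ sends the pure powers to large powers.
So, for $p\mid b_j$, its values on $E_j$ are $p$-adically close to $0$, which is the value of $\varphi_{n,p}$ there.
Altogether, $\varphi_n^+$ can be made arbitrarily close to $\varphi_{n,p}$ on $E$, for all $p\in S$ at once.

Up to rational factors, $V^-$ contains only finitely many powers.
We can therefore choose the precision for each $n$ so that~\eqref{eq:local} remains true with $\varphi_n^+$ in place of $\varphi_{n,p}$, and so that $z_e\to\rho_p(e/\bar e)$ for non-pure coloured $e\in E_j$ and $p\mid b_j$.

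\emph{Verification.}
Property (A1) holds by the choice of $\Sigma$.
Every power of $b_j$ in $V^+\setminus V^-$ is $b_j^t$ times a pure one, for some $t\in\intg$, and the images of the pure powers tend to infinity.
This gives (A2).
For $a\in V^-$, property (A3) is the version of~\eqref{eq:local} that we have just arranged.

It remains to check (A3) for a pure $a\in E_j$ and $p\mid b_j$.
The space $V^+\cap aM_\rat$ is spanned by the $e\in E_j$ with $\bar e\ge a$.
Writing $z_e=1$ for pure $e$, we have
\[ \varphi_n^+(e)/\varphi_n^+(a)=z_e\,\varphi_n^+(\bar e)/\varphi_n^+(a). \]
If $\bar e=a$, this tends to $\rho_p(e/a)$.
Otherwise, $\varphi_n^+(\bar e)/\varphi_n^+(a)$ is a power of $b_j$ that tends to infinity by (A1).
The $p$-adic limit is then $0=\rho_p(e/a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The identity maps form an approximation of $V_0=\rat$.
By Lemma~\ref{lem:extend}, $V$ has an approximation.
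Take $\varphi=\varphi_n$ for a large $n$.
It preserves the signs on $F$ by (A1).
For $x\in F$, the number $\varphi(x)$ is $p$-integral for $p\notin S$ by the choice of $S$, and for $p\in S$ by (A3) with $a=1$.
So it is an integer.
If $D_{b_j}(a,x)$ holds with $a,x\in F$, then $\varphi(a)\in b_j^\nat$ by (A2), and $\varphi(x)/\varphi(a)\in\intg_p$ for all $p\mid b_j$ by (A3).
Hence $\varphi(a)$ divides $\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:many}]
The atom $x\in\beta^\nat$ is equivalent to $V_\beta(x,x)$.
So (i) implies (ii) in Theorem~\ref{thm:main}, and Proposition~\ref{prop:undec} gives both the implication from (ii) to (iii) and the first part of Theorem~\ref{thm:many}.
The second part of Theorem~\ref{thm:many} follows from Proposition~\ref{prop:transfer} and Lemma~\ref{lem:H2}.
Its cases $k=2$ and $k=1$, together with Section~\ref{sec:logic}, show that (iii) implies (i).
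\end{proof}

\section{Conclusion}

For two bases, the decidability of existential B\"uchi arithmetic is now settled.
The proofs also show what separates the two outcomes.
With coprime bases, a solution can be rebuilt from the bottom up, with each new gap as large as we please.
A common prime factor lets a formula bound a higher gap by a lower one, and this is enough to encode multiplication.
The undecidability results hold equally for $(\nat;+,V_\alpha,\beta^\nat)$, where the order is existentially definable and integers can be written as differences.

Two questions remain.
First, we have not removed (H1) and (H2) for three or more pairwise coprime bases.
Doing so would decide $\exists\FO(\intg;<,+,2^\nat,3^\nat,5^\nat)$, which is itself open~\cite{N}.
Second, one can ask about arbitrary recognisable predicates in two bases, as in~\cite{N}.
Corollary~\ref{cor:automata} shows that emptiness of the intersection of an $\alpha$-recognisable and a $\beta$-recognisable relation is undecidable for independent bases with a common factor.
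Our method says nothing about this problem for coprime bases, or for unary predicates.

\appendix
\section{Proofs from Section~\ref{sec:prelims}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kron}]
We may assume that the classes are $r_j+Q\intg$ with a common modulus $Q$.
Kronecker's theorem~\cite[Chapter XXIII]{HW} says that, for $\rat$-linearly independent $\theta_1,\dots,\theta_k$, the points $(\tau\theta_j)_j$ with $\tau\ge\tau_0$ are dense in $(\rel/\intg)^k$ for every $\tau_0$.
Take $\theta_j=1/(Q\log b_j)$.
We obtain a sequence $\tau\to\infty$ and integers $u_j$ with $\tau+\log c_j-(Qu_j+r_j)\log b_j\to0$.
Put $T=\exp\tau$ and $g_j=Qu_j+r_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
The case $m=1$ is trivial.
Otherwise, let $w>1$ be a power of $b$ with $w\equiv1\pmod{m^2}$, and put $c_p=v_p(w-1)\ge2$ for $p\mid m$.
The binomial theorem gives $v_p(w^n-1)=c_p+v_p(n)$ for $n\ge1$.
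Hence, modulo any $p^f$ with $f\ge c_p$, the number $w$ generates the group of residues congruent to $1$ modulo $p^{c_p}$.
These groups have coprime orders for different $p$, so $w$ generates their product.
Take $c=\max_pc_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weyl}]
Let $\mathbf m\in\intg^n\setminus\{\mathbf0\}$ and $G_T=\mathbf m\cdot\xi_T$.
Some partial derivative $\partial(\mathbf m\cdot f)$ is not identically zero.
Being analytic, it vanishes only on a null set.
So, outside a set of arbitrarily small measure, $\Omega$ is a finite disjoint union of boxes on which this derivative is bounded away from zero.
On each box, $|\partial G_T|\gg T$ and $|\partial^2G_T|\ll T$ for large $T$.
Integration by parts then bounds the integral of $\exp(2\pi iG_T)$ over the box by $O(1/T)$.
Thus $\int_\Omega\exp(2\pi iG_T)\to0$.
By Weyl's criterion, the images under $\xi_T$ of the normalised Lebesgue measure on $\Omega$ converge weakly to the Haar measure on $(\rel/\intg)^n$.
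\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H2}]
Everything is trivial for $k=1$.
For $k=2$, coprime bases are multiplicatively independent, which gives (H1).
For (H2), let $C$ be given by Theorem~\ref{thm:baker}.
Choose $s\ge3$ with $C\log(2+2s)\le s/t$, and put $N=3^s$.
By symmetry, assume that $X=|x_1a_1|$.
We may also assume that $x_2\ne0$.

Put $\xi=|x_2/x_1|$ and $\Lambda=\xi a_2/a_1-1$, so that $|x_1a_1+x_2a_2|\ge X|\Lambda|$.
If $\Lambda=0$, then $a_1\mid x_2$ by coprimality, and $X\le|x_1x_2|\le X^{2/s}$, which is impossible.
The height of $\xi$ is at most $A=(\log X)/s\ge1$, and the exponents of $a_1$ and $a_2$ are at most $2\log X=2sA$.
Theorem~\ref{thm:baker} now gives $\log|\Lambda|\ge-CA\log(2+2s)\ge-(\log X)/t$, as required.
\end{proof}

\end{document}
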